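\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}\ }
\title{Exact asymptotics of entropy numbers of Sobolev--Morrey embeddings on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the entropy numbers of compact embeddings between Sobolev--Morrey spaces on bounded Lipschitz domains up to a factor $1+o(1)$. This is done in the whole range of small smoothness where the classical power law breaks down, limiting cases included. The result is a law of Weyl type in which a Hausdorff content takes the place of the volume. Its constant comes from a sharp inequality for Riesz potentials and is elementary when the target space is $L_\infty$. As a consequence we obtain closed formulas for the metric entropy of the classes in Morrey's Dirichlet growth theorem.
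\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. For $1<p\le u<\infty$ the Morrey space $\M_{u,p}$ carries the norm
\[
\|g\mid\M_{u,p}\|=\sup_{x\in\R^d,\ \rho>0}\rho^{\frac du-\frac dp}\,\|g\|_{L_p(B(x,\rho))},
\]
and the Sobolev--Morrey space $H^s_{u,p}$ is normed by $\|(1-\Delta)^{s/2}f\mid\M_{u,p}\|$. It is the member $\mathcal E^s_{u,p,2}$ of the Triebel--Lizorkin--Morrey scale \cite{Maz,TX}. We study the entropy numbers of
\begin{equation}\label{id}
\id: H^{s_1}_{u,p}(\Omega)\hookrightarrow H^{s_2}_{v,q}(\Omega),\qquad s=s_1-s_2 .
\end{equation}
Besides $q\le v<\infty$ we admit the target space $L_\infty(\Omega)$, for which we put $q=v=\infty$, $q/v=1$ and $s_2=0$.

For Sobolev spaces one has $e_k(\id)\sim k^{-s/d}$, see \cite{BS,ET}. Haroske and Skrzypczak \cite{HS} showed that this remains true for compact embeddings of smoothness Morrey spaces, except in the range
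\begin{equation}\label{range}
1<p<q,\qquad \frac pu<\frac qv,\qquad
\frac pu\Big(\frac1p-\frac1q\Big)<\frac sd\le\frac1p-\frac1q .
\end{equation}
(They also admit $p\le1$.) In this range they proved $ck^{-\alpha}\le e_k(\id)\le c_\varepsilon k^{-\alpha+\varepsilon}$, where
\[
\alpha=\frac{u}{u-p}\Big(\frac sd-\frac pu\Big(\frac1p-\frac1q\Big)\Big).
\]
They left open both the $\varepsilon$-gap and the limiting case $\frac sd=\frac1p-\frac1q$. Their estimates were carried over to Besov-type spaces in \cite{GHS}. Recently Liu \cite{Liu} obtained the order $(\log k/k)^\alpha$ below the limiting smoothness, stated explicitly for $u=v$. In the limiting case the upper and lower bounds in \cite{Liu} differ by a logarithmic factor.

All these results hold up to unspecified constants. Exact asymptotics of entropy are much rarer. The main examples are Lipschitz functions on an interval \cite{KT} and ellipsoids in Hilbert space \cite{LP}. For Hilbertian Sobolev spaces the latter give a Weyl law, whose constant is a multiple of a power of $|\Omega|$, see \cite{AB}.

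We find the exact asymptotics throughout \eqref{range}. Let $\lambda=d(1-p/u)$, $\beta=\alpha+1/q$ and
\[
\HH(A)=\sup\big\{\mu(A):\ \mu\ge0,\ \mu(B(x,\rho))\le\rho^\lambda\text{ for all }x,\rho\big\}.
\]
By Frostman's lemma $\HH$ is comparable to the $\lambda$-dimensional Hausdorff content. We write $a_k\simeq b_k$ if $a_k/b_k\to1$. The results are as follows.
\begin{itemize}
\item[{\bfseries(a)}] If $(s,q)\ne(d/p,\infty)$, then
\[
e_k(\id)\simeq\vartheta\,S\,V(\Omega)^\beta\Big(\frac p{u-p}\,\frac{\log_2k}k\Big)^\alpha .
\]
Here $\vartheta=\alpha^\alpha\beta^{-\beta}q^{-1/q}$ if $q<\infty$, and $\vartheta=\frac12$ if $q=\infty$. The number $S$ is the best constant in
\[
\|(-\Delta)^{-s/2}g\|_q\le S\,\|g\|_p^{p\beta}\,\|g\mid\M_{u,p}\|^{1-p\beta}.
\]
One has $V=\HH$ if $v=q$. For $v>q$ the functional $V$ is a weighted version of $\HH$, see \eqref{V}.
\item[{\bfseries(b)}] If $s=d/p$ and $q=\infty$, then $e_k(\id)\simeq C\,\HH(\Omega)^{1/p}k^{-1/p}\ln k$ with an explicit constant $C$, see \eqref{eps2}.
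\end{itemize}
So the volume plays no role. If $\lambda\le d-1$, an arbitrarily thin spherical shell has asymptotically the same entropy numbers as the full ball.

The method also applies to the classes of Morrey's Dirichlet growth theorem \cite{Mor}. For example, let $d=2$ and $0<\gamma<1$, and consider all $f\in\mathring W^1_2(\Omega)$ with $\int_{B(x,\rho)}|\nabla f|^2\le\rho^{2\gamma}$ for every disc. The least number $N(\varepsilon)$ of balls of radius $\varepsilon$ in $L_\infty$ which cover this class satisfies
\[
\ln N(\varepsilon)\simeq\frac{(1-\gamma)^2}{16\pi\gamma^2}\,\HH(\Omega)\,\frac{\ln^2\varepsilon}{\varepsilon^2},\qquad\varepsilon\to0 .
\]

The reason for these formulas is that almost all the entropy lies in the \emph{positions} of many isolated peaks. The constant $S$ gives the largest peak of given energy, $\HH(\Omega)$ gives the total energy available, and each position costs a multiple of $\log k$ bits. Wavelet isomorphisms lose constants, so we work with potentials directly. We use Hedberg's pointwise estimate \cite{He}, the counting of supports from Sch\"utt's theorem \cite{Sch}, Moser's logarithmic profiles \cite{Mos}, and universal families as in \cite{KS}. The splitting into peaks is in the spirit of profile decompositions \cite{So}, but has to handle an unbounded number of profiles.

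Section~\ref{prel} introduces the spaces, the constants and the tools on entropy. Section~\ref{pot} contains the main work, the estimates for sets of potentials. In Section~\ref{main} we pass to the embeddings \eqref{id} and discuss special cases.

\section{Preliminaries}\label{prel}

Functions may be real or complex valued; the results are the same. Balls $B(x,\rho)$ are open, $\omega$ is the area of the unit sphere, $p'=p/(p-1)$, and $M$ is the Hardy--Littlewood maximal operator. We write $\|g\|_\M$ for $\|g\mid\M_{u,p}\|$ and call $\|g\|_p^p$ the energy of $g$. We always assume \eqref{range} and put
\[
\nu=d\Big(1-\frac qv\Big)\in[0,\lambda),\qquad \varkappa=\frac dp-\frac dq-s\ge0,\qquad\sigma=\beta q>1 .
\]
Then
\[
\beta=\frac1p-\frac\varkappa\lambda,\qquad \lambda\alpha=s-\frac du\Big(1-\frac pq\Big),\qquad\alpha\le\frac sd,\qquad\frac d\lambda-1=\frac p{u-p}.
\]
For $q<\infty$ one has $\vartheta^q=\max_{0\le x\le1}x^{\sigma-1}(1-x)$, and the maximum is attained at $x=1-1/\sigma$.

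\subsection{Sobolev--Morrey spaces on $\R^d$}

Let $\Lambda=(1-\Delta)^{1/2}$. For every real $t$ the kernel of $\Lambda^t$ is smooth off the origin and decays exponentially, together with its derivatives. Since $0<s<d$, the kernel $G$ of $\Lambda^{-s}$ can be compared with the Riesz kernel
\[
I(x)=c_0|x|^{s-d},\qquad c_0=\frac{\Gamma(\frac{d-s}2)}{2^s\pi^{d/2}\Gamma(\frac s2)} .
\]
The subordination formula \cite[Ch.~V, \S3]{St} gives $0<G\le I$ and $G(x)/I(x)\to1$ as $x\to0$. It also shows that $K=G$ satisfies
\begin{equation}\label{kernel}
|K|\le I,\qquad|\partial^\iota K(x)|\le C_\iota|x|^{s-d-|\iota|}e^{-|x|/2}\quad\text{for all multi-indices }\iota .
\end{equation}

\begin{lemma}\label{S}
Let $(s,q)\ne(d/p,\infty)$. Then $S=\sup\{\|I*|g|\|_q:\|g\|_p\le1,\ \|g\|_\M\le1\}$ is finite, and
\begin{equation}\label{GN}
\|I*|g|\|_q\le S\|g\|_p^{p\beta}\qquad\text{if }\|g\|_\M\le1 .
\end{equation}
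If $\varkappa=0$, then $S$ is the norm of the Riesz potential from $L_p$ to $L_q$. If $q=\infty$, then $S=I*\phi(0)$ for an admissible radial function $\phi\ge0$, and
\begin{equation}\label{Sinf}
S=\frac{c_0}{\beta p^\beta}\Big(\frac\omega\lambda\Big)^{1/p'}\Big(\frac{1-\beta}{1-p\beta}\Big)^{1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The dilation $g_{[t]}=t^{-d/u}g(\cdot/t)$ preserves $\|g\|_\M$. It multiplies the energy by $t^\lambda$ and $\|I*|g|\|_q$ by $t^{\lambda\beta}$. This gives \eqref{GN}. For $\varkappa=0$ we have $p\beta=1$, and the claim follows from the Hardy--Littlewood--Sobolev inequality and density.

Let $\varkappa>0$ and $\|g\|_p,\|g\|_\M\le1$. The part of $I$ on $\rho/2<|x|\le\rho$ contributes at most $C\rho^s$ in $L_p$ and at most $C\rho^{s-d/p}\min\{1,\rho^{\lambda/p}\}$ in $L_\infty$. So it contributes at most $C\min\{\rho^{-\varkappa},\rho^{\lambda\alpha}\}$ in $L_q$. Summation over dyadic $\rho$ shows $S<\infty$.

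For $q=\infty$ let $\rho_0^\lambda=\frac{1-p\beta}{p(1-\beta)}$. Put $\phi(y)=(\lambda/\omega)^{1/p}|y|^{-d/u}$ for $|y|\le\rho_0$, and continue $\phi$ continuously by a multiple of $|y|^{-(d-s)/(p-1)}$. Then $\phi$ is radially decreasing and $\|\phi\|_p=1$. Moreover $\int_{B(0,\rho)}\phi^p\le\rho^\lambda$, with equality for $\rho\le\rho_0$. Hence $\|\phi\|_\M=1$. The weight $w=I\phi^{1-p}$ is radially decreasing, and constant for $|y|\ge\rho_0$. By the layer cake formula, $\int|g|^pw\le\int\phi^pw$ for all admissible $g$. H\"older's inequality yields
\[
\int I|g|=\int|g|\phi^{p-1}w\le\int\phi^pw=\int I\phi ,
\]
and the last integral equals \eqref{Sinf}.
\end{proof}

\subsection{Function spaces on domains}

The spaces $H^s_{u,p}(\Omega)$ and $\M_{v,q}(\Omega)$ are defined by restriction, with the quotient norm. For $q<\infty$ and a bounded open set $A$ let
\begin{equation}\label{V}
V(A)=\sup_{\mu,\Theta}\int_A\Theta^{1/\sigma}\,d\mu .
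\end{equation}
Here $\mu$ runs through the measures in the definition of $\HH$, and $\Theta$ through the finite convex combinations of the functions $\rho^{-\nu}\chi_{B(x,\rho)}$. If $v=q$, then $\nu=0$ and $V=\HH$. For $q=\infty$ we put $V=\HH$.

\begin{lemma}\label{content}
One has $V(B(0,R))=R^{\lambda-\nu/\sigma}$. If $\Omega$ is a bounded Lipschitz domain, then
\[
V(\Omega)=\sup_{\Omega'\Subset\Omega}V(\Omega')=\inf_{U\Supset\Omega}V(U).
\]
\end{lemma}

\begin{proof}
For $B=B(0,R)$ we have $\mu(B)\le R^\lambda$ and $\int_B\Theta\,d\mu\le R^{\lambda-\nu}$. So H\"older's inequality gives the upper bound. It is attained for uniform $\mu$ and $\Theta=R^{-\nu}\chi_B$.

The first equality for $\Omega$ is inner regularity of measures. For the second, take a smooth compactly supported vector field $X$ which points strictly into $\Omega$ along $\partial\Omega$. For small $t>0$ the map $x\mapsto x+tX(x)$ is bi-Lipschitz with constant $1+O(t)$ and sends a neighbourhood $U$ of $\overline\Omega$ into $\Omega$. Transporting $\mu$ and the balls in $\Theta$ gives $V(U)\le(1+O(t))V(\Omega)$.
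\end{proof}

\subsection{Entropy numbers}

For a subset $\mathcal B$ of a normed space let $N(\mathcal B,\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ which cover $\mathcal B$, and let $e_k(\mathcal B)=\inf\{\varepsilon:N(\mathcal B,\varepsilon)\le2^{k-1}\}$. For an embedding, $\mathcal B$ is the unit ball of the source space.

We say that the elements of $\mathcal B$ are \emph{described by $k$ bits with error $\varepsilon$} if to each of them we can assign a binary word of length at most $k$ which determines a function at distance at most $\varepsilon$. Then $\log_2N(\mathcal B,\varepsilon)\le k+1$. An integer $m$ is written with $O(\log(2+m))$ bits in a self-delimiting way, so that descriptions can be concatenated.

We need the theorem of Birman and Solomyak \cite{BS}, due for $p=\infty$ to Kolmogorov and Tikhomirov \cite{KT}. For a cube $Q$, $m\in\mathbb N$, $1\le p\le\infty$ and $mp>d$,
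\begin{equation}\label{BS}
e_k\big(W^m_p(Q)\hookrightarrow L_\infty(Q)\big)\le Ck^{-m/d}.
\end{equation}

The next lemma is standard in combinatorics, cf.\ \cite{KS}. It prescribes values at $m$ places without paying for the places.

\begin{lemma}\label{hash}
Let $\mathcal P$ and $\Gamma$ be finite sets and $m\in\mathbb N$. There is a family of at most $(\#\Gamma)^m\big(m\ln(\#\mathcal P\,\#\Gamma)+2\big)$ labellings $\mathcal P\to\Gamma$ such that every map from a set of at most $m$ elements of $\mathcal P$ to $\Gamma$ extends to one of them.
\end{lemma}

\begin{proof}
We may assume $m\le\#\mathcal P$ and consider sets of exactly $m$ elements. There are at most $(\#\mathcal P\,\#\Gamma)^m$ such maps. Each is missed by $L$ independent uniform labellings with probability at most $\exp(-L(\#\Gamma)^{-m})$. Apply the union bound.
\end{proof}

\section{Entropy numbers of sets of potentials}\label{pot}

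In this section $\Omega$ is any non-empty bounded open set, $U\Supset\Omega$ is bounded and open, and $Y=\M_{v,q}(\Omega)$, or $Y=L_\infty(\Omega)$ if $q=\infty$. We consider
\[
\K=\{(K*g)|_\Omega:\|g\|_\M\le1\}\subset Y,
\]
where $K$ satisfies \eqref{kernel}. In the estimates from above $c_0$ may be any positive number, and $K$ and $g$ may be vector fields, multiplied by the scalar product. Put
\begin{align}
\epsilon_k(A)&=\vartheta S\,V(A)^\beta\Big(\frac p{u-p}\,\frac{\log_2k}k\Big)^\alpha&&\text{if }(s,q)\ne(d/p,\infty),\label{eps1}\\
\epsilon_k(A)&=\frac{c_0}{2(u-p)}\Big(\frac{(p-1)\omega}d\Big)^{1/p'}\Big(\frac{\HH(A)}{k\ln2}\Big)^{1/p}\ln k&&\text{if }(s,q)=(d/p,\infty).\label{eps2}
\end{align}

Let $n$ be a large integer; $1/n$ will be the typical energy of a peak. Fix $c_1>0$, and put
\[
r=n^{-1/\lambda},\qquad\rho_j=2^jr\quad(j\in\mathbb Z),\qquad\ell=c_1n^{-1/d}.
\]
Define $J$ by $\rho_J\le\ell<2\rho_J$, so that
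\begin{equation}\label{J}
dJ=\frac p{u-p}\log_2n+O(1).
\end{equation}
Let $\D_j$ be the grid of cubes $\rho_j(m+[0,1)^d)$, $m\in\mathbb Z^d$. Choose a smooth $\varphi\ge0$, supported in $\frac14\le|x|\le1$, with $\sum_j\varphi(2^{-j}x)=1$ for $x\neq0$, and put $K_j=K\varphi(\cdot/\rho_j)$. We call $\sum_{j\le J}K_j*g$ the \emph{near field} of $g$, and the rest of $K*g$ the \emph{far field}.

Constants $C$ do not depend on $n$, $g$ or the auxiliary parameters chosen in the proofs, unless this is indicated by a subscript. The symbols $O$ and $o$ refer to $n\to\infty$. They are uniform in $g$ but may depend on the auxiliary parameters.

\begin{lemma}\label{far}
The far fields of all $g$ with $\|g\|_\M\le1$ are described by $o(n\log n)$ bits with error $o(n^{-s/d})$ in $L_\infty(\Omega)$.
\end{lemma}

\begin{proof}
Fix $m>d$. The derivatives of order at most $m$ of $\sum_{j>J}K_j$ have $L_1$-norm $O(\ell^{s-m})$. By Minkowski's inequality the far field has norm $O(\ell^{s-m})$ in $W^m_p(Q)$, where $Q\supset\Omega$ is a cube. Apply \eqref{BS} with $k\simeq n\sqrt{\log n}$.
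\end{proof}

For $P\in\D_j$ we call $K_j*(h\chi_P)$ a \emph{bump} of amplitude $a=\rho_j^{s-d}\|h\|_{L_1(P)}$. It vanishes outside $3P$, its derivatives of order $i$ are bounded by $C_ia\rho_j^{-i}$, and
\begin{equation}\label{amp}
a\le\rho_j^{s-d/p}\|h\|_{L_p(P)},\qquad a\le C\rho_j^sMh\quad\text{on }3P .
\end{equation}

\begin{lemma}\label{bump}
Let $j$, $P$, $\eta>0$ and $m\in\mathbb N$ be given. A bump of amplitude $a$ is described by $C_m(1+a/\eta)^{d/m}$ bits with pointwise error at most $C\min\{a,\eta\}\chi_{3P}$. If $a\le\eta$, the zero function has this accuracy.
\end{lemma}

\begin{proof}
If $a>\eta$, write down $\lceil a/\eta\rceil$, rescale $3P$ and use \eqref{BS} with $p=\infty$.
\end{proof}

\subsection{Estimates from above}

Take $c_1=1$. By Lemma~\ref{far} and $\alpha\le s/d$ it suffices to describe the near field. For large $n$ its values on $\Omega$ depend only on $g\chi_U$. So we assume that $g=0$ outside $U$. The measure $d\mu=|g|^pdx$ then has mass at most $\HH(U)$.

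\begin{proposition}\label{up1}
If $q<\infty$, then $\limsup_k e_k(\K)/\epsilon_k(U)\le1$.
\end{proposition}

\begin{proof}
We show that for every $\delta>0$ and all large $n$ the near field is described by
\begin{equation}\label{goal}
(V(U)+\delta)\,ndJ\ \text{ bits with error }\ (\vartheta SV(U)^{1/q}+\delta)\,n^{-\alpha}.
\end{equation}
Taking the largest $n$ for which fewer than $k-1$ bits are used altogether, and recalling \eqref{J}, gives the assertion.

\step1 \emph{A pointwise estimate.} Put $\theta_j=(n\rho_j^d)^{-1/p}$, $t_j=\rho_j^s\theta_j$ and $W=(Mg)^{p/q}$. For $\eta>0$ define $j_\eta(x)\in\R$ by $(2^{j_\eta(x)}r)^{d/p}Mg(x)=\eta n^{-1/p}$. For $j\ge0$ we have $\rho_j^{-\varkappa}n^{1/q-1/p}\le n^{-\alpha}$. Hence, with $c=\min\{\frac dq,\frac dp-\frac dq\}>0$,
\begin{equation}\label{hed}
\min\{\eta t_j,\rho_j^sMg\}\le\eta^{1-p/q}\,2^{-c|j-j_\eta|}\,n^{-\alpha}W,\qquad j\ge0 .
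\end{equation}
Since $p>1$, the operator $M$ is bounded on $L_p$ and on $\M_{u,p}$, see \cite{CF}. Thus
\begin{equation}\label{W}
\int_{B(x,\rho)}W^q\le C\min\{\rho^\lambda,\|g\|_p^p\},\qquad\|W\mid Y\|^q\le C\|g\|_p^{p(1-\nu/\lambda)}\le C .
\end{equation}

We split $g$ by size into \emph{levels}. Let $g_0$ be the part of $g$ where $|g|>\theta_1$. For $l\ge1$ let $g_l$ be the part where $\theta_{l+1}<|g|\le\theta_l$. Then
\begin{equation}\label{lev}
\|g_l\|_1\le C\theta_l^{1-p}\|g_l\|_p^p,\qquad
\int_{B(x,\rho)}|g_l|^p\le\frac Cn\max\Big\{\Big(\frac\rho{\rho_l}\Big)^\lambda,\Big(\frac\rho{\rho_l}\Big)^d\Big\}.
\end{equation}
For $l=0$ the second inequality is the Morrey condition. The near field is the sum of all $K_j*g_l$ with $j\le J$ and $l\ge0$. Fix a large integer $R$.

\step2 \emph{The terms with $|j-l|>R$.} For $i\ge0$, H\"older's inequality and \eqref{lev} give
\[
|K_{l-i}*g_l|\le C2^{-is}\min\{2^{id/u}t_l,\rho_l^sMg\}.
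\]
By \eqref{hed} the sum over $l$ is at most $C2^{-i\lambda\alpha}n^{-\alpha}W$. So the terms with $j<l-R$ can be dropped, with error $C2^{-R\lambda\alpha}n^{-\alpha}W$.

The terms with $j>l+R$ form the sum $\sum_{R<j\le J}K_j*h_j$, where $h_j=\sum_{l<j-R}g_l$. Split it into the bumps $K_j*(h_j\chi_P)$, $P\in\D_j$, with amplitudes $a_{j,P}$. By \eqref{lev},
\[
\sum_{j,P}\frac{a_{j,P}}{t_j}=n\sum_j\theta_j^{p-1}\|h_j\|_1\le C2^{-Rd/p'}n .
\]
Put $\zeta=2^{-Rd/(2p')}$. For each bump with $a_{j,P}>\zeta t_j$ we record $j$ and $P$, and apply Lemma~\ref{bump} with $m=d$ and accuracy $\zeta t_j$. This takes at most $C\zeta n\log n$ bits for large $n$. By \eqref{amp} and \eqref{hed} the error is at most
\[
C\sum_{j>R}\min\{\zeta t_j,\rho_j^sMg\}\le C\zeta^{1-p/q}n^{-\alpha}W .
\]
We fix $R$ so large that the cost and the errors of this step are small compared with the $\delta$-terms in \eqref{goal}.

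\step3 \emph{Splitting into cells.} In the remaining terms $l\le J+R$, and
\begin{equation}\label{mid}
\sum_{|j-l|\le R}|K_j|*|g_l|\le C_R\min\{t_l,\rho_l^sMg\}.
\end{equation}
Let $T$ and $D$ be large integers. Remove all levels $l$ for which $\lfloor l/D\rfloor$ lies in one residue class modulo $T$. We choose the class so that these levels have energy at most $\HH(U)/T$. The other levels form \emph{groups} of at most $TD$ consecutive integers, and levels from different groups differ by more than $D$.

For a group with top level $\bar l$ put $\varrho=\rho_{\bar l+R}$. Tile $\R^d$ by the grid of cubes of side $2T\varrho$, shifted by $2i\varrho(1,\dots,1)$, where $0\le i<T$. Remove the part of $g$ which belongs to this group and lies at distance less than $\varrho$ from the boundaries of the tiles. A point is removed for at most $d$ values of $i$. So there is one $i$, common to all groups, for which the removed energy is at most $d\HH(U)/T$.

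Apply \eqref{hed}, \eqref{W} and \eqref{mid} to the whole removed part of $g$. This shows that dropping it causes an error of at most $C_RT^{-(1-\nu/\lambda)/q}n^{-\alpha}$ in $Y$.

A \emph{cell} $\mathsf c$ is a group together with one of its tiles which meets $U$. There are $O(r^{-d})$ cells, and all tiles have diameter $O(n^{-1/d})$. Let $g^{\mathsf c}$ be what is left of $g$ in this group and this tile, let $E_{\mathsf c}$ be its energy, and let
\[
f^{\mathsf c}=\sum_l\ \sum_{|j-l|\le R,\ j\le J}K_j*g^{\mathsf c}_l .
\]
This function vanishes outside the tile, and $|f^{\mathsf c}|\le I*|g^{\mathsf c}|$. So \eqref{GN} gives
\begin{equation}\label{cell}
\|f^{\mathsf c}\|_q^q\le S^qE_{\mathsf c}^\sigma .
\end{equation}
Let $F=\sum_{\mathsf c\in\mathcal C}f^{\mathsf c}$ for any set $\mathcal C$ of cells. At a point $x$ at most one group contains a level within $D/2$ of $j_1(x)$, and at most one cell of that group contributes. Hence \eqref{hed} and \eqref{mid} yield
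\begin{equation}\label{orth}
|F|\le C_Rn^{-\alpha}W,\qquad|F|\le\max_{\mathsf c\in\mathcal C}|f^{\mathsf c}|+C_R2^{-cD/2}n^{-\alpha}W .
\end{equation}

\step4 \emph{Choice of the cells to be described.} Fix small $\rho_*,\eta>0$. Cover $U$ by finitely many cubes $Q_i$ of diameter at most $\eta\rho_*$, and assign each cell to a cube which its tile meets. Let $\mathsf E_i$ be the total energy of the cells assigned to $Q_i$. We ignore the indices with $\mathsf E_i=0$.

For a ball $B$ of radius $\rho\ge\rho_*$ put $\xi^B_i=\rho^{-\nu}$ if $Q_i$ meets $(1+\eta)B$, and $\xi^B_i=0$ otherwise. Let $\xi$ maximise $\sum_i\xi_i^{1/\sigma}\mathsf E_i$ on the closed convex hull of the vectors $\xi^B$, and call the maximum $V'$. If $\xi^B_i\neq0$ and $n$ is large, all tiles assigned to $Q_i$ lie in $(1+3\eta)B$. So \eqref{V} gives
\[
V'\le(1+3\eta)^{\nu/\sigma}V(U).
\]
All $\xi_i$ are positive, since $x^{1/\sigma}$ has infinite slope at $0$. The first order condition at the maximum reads
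\begin{equation}\label{foc}
\sum_i\xi_i^B\xi_i^{1/\sigma-1}\mathsf E_i\le V'\qquad\text{for all }B .
\end{equation}

Put $m_i=n\xi_i^{1/\sigma}\mathsf E_i$. Among the cells assigned to $Q_i$ select the $\lceil m_i\rceil$ cells of largest energy, or all of them if there are fewer. At most $nV'+O(1)$ cells are selected in total. If $E$ is the least selected energy in $Q_i$, the other cells there satisfy
\[
\sum E_{\mathsf c}^\sigma\le E^{\sigma-1}(\mathsf E_i-m_iE)_+\le\vartheta^q\mathsf E_i^\sigma m_i^{1-\sigma}=\vartheta^qn^{-\alpha q}\xi_i^{1/\sigma-1}\mathsf E_i .
\]
Let $\mathcal C$ be the set of all cells not selected, and $F$ their sum. By \eqref{cell} and \eqref{foc},
\[
\rho^{-\nu}\int_B\max_{\mathsf c\in\mathcal C}|f^{\mathsf c}|^q\le(\vartheta S)^qV'n^{-\alpha q}\qquad\text{if }\rho\ge\rho_* .
\]
For these balls we use the second inequality in \eqref{orth}. For smaller balls we use the first one and \eqref{W}. This gives
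\[
\|F\mid Y\|\le\big(\vartheta SV'^{1/q}+C_R2^{-cD/2}+C_R\rho_*^{(\lambda-\nu)/q}\big)n^{-\alpha}.
\]

\step5 \emph{Description of the selected cells.} The residue class and the shift cost $O(1)$ bits. The list of selected cells is a set of at most $m=(1+3\eta)^{\nu/\sigma}V(U)n+O(1)$ out of $O(r^{-d})$ objects. It costs
\[
m\log_2(r^{-d}/n)+O(n)=m\,dJ+O(n)
\]
bits. Each $f^{\mathsf c}$ is a sum of $O(1)$ bumps $K_j*(g_l^{\mathsf c}\chi_P)$, of amplitude at most $C_Rt_l$. We describe each with accuracy $\eta t_l$, using $O(n)$ bits in all. For fixed $j$ and $l$ the cubes $3P$ have bounded overlap, and each $P$ meets at most $2^d$ tiles of the group. So the error is at most $C_R\eta^{1-p/q}n^{-\alpha}W$, by \eqref{amp} and \eqref{hed}.

Since $R$ is already fixed, we obtain \eqref{goal} by taking $T,D$ large and $\rho_*,\eta$ small.
\end{proof}

In the uniform norm a new effect occurs. Peaks of height below twice the error need not be located at all.

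\begin{proposition}\label{up2}
If $q=\infty$ and $s<d/p$, then $\limsup_k e_k(\K)/\epsilon_k(U)\le1$.
\end{proposition}

\begin{proof}
We again prove \eqref{goal}, now with $\alpha=\beta$, $V=\HH$ and $\varkappa>0$.

\step1 Fix a large $R$. Since $|K_j*g|\le C2^{j\lambda\beta}n^{-\beta}$, the terms with $j<-R$ can be dropped. For $R<j\le J$ put $\eta_j=2^{-j\varkappa/2}n^{-\beta}$. The amplitude of $K_j*(g\chi_P)$ satisfies
\[
a_{j,P}/\eta_j\le2^{-j\varkappa/2}(n\mu(P))^{1/p}.
\]
We record the bumps with $a_{j,P}>\eta_j$ and describe them with accuracy $\eta_j$. The error is at most $C2^{-R\varkappa/2}n^{-\beta}$. The cost is bounded by a multiple of
\[
\log n\,\Big(1+\sum_{j,P}(a_{j,P}/\eta_j)^p\Big)\le C2^{-Rp\varkappa/2}n\log n
\]
for large $n$. Both are as small as required when $R$ is large.

\step2 It remains to describe $F=\sum_{|j|\le R}K_j*g$. Consider the cubes $P$ of a grid of side $\eta r$ which meet $\Omega$, and let $P^*$ be the $\rho_R$-neighbourhood of $P$. By \eqref{GN} we have $|F|\le S\mu(P^*)^\beta\le C_Rn^{-\beta}$ on $P$. The oscillation of $F$ on $P$ is at most $C_R\eta n^{-\beta}$. Call $P$ \emph{big} if $\mu(P^*)>1/n$, and \emph{active} if $\mu(P^*)>\eta^{1/\beta}/n$. There are $O(n)$ active cubes.

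Select a maximal family of big cubes with disjoint sets $P^*$. It has at most $\HH(U)n$ members and is described by $\HH(U)ndJ+O(n)$ bits. Let $\T$ consist of the $O(n)$ cubes $P$ for which $P^*$ meets the neighbourhood of a selected cube. Then $\T$ contains all big cubes.

Let $\Gamma$ be an $\eta n^{-\beta}$-net of the disc of radius $C_Rn^{-\beta}$. By Lemma~\ref{hash}, $O(n)$ bits specify a labelling $\mathsf l$ of all cubes such that $|F-\mathsf l(P)|\le C_R\eta n^{-\beta}$ on every $P$ which is active or belongs to $\T$.

Let $\pi$ be the metric projection onto the disc of radius $Sn^{-\beta}$. Put $y=\mathsf l(P)$ on $P\in\T$, and $y=\frac12\pi(\mathsf l(P))$ on the other cubes. On an active cube outside $\T$ we have $|F|\le Sn^{-\beta}$, and $y$ is close to $F/2$. On an inactive cube outside $\T$ we have $|F|\le S\eta n^{-\beta}$ and $|y|\le\frac12Sn^{-\beta}$. Thus $|F-y|\le(\frac12S+C_R\eta)n^{-\beta}$ on $\Omega$, which proves \eqref{goal}.
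\end{proof}

If $s=d/p$, a peak is spread over about $\log n$ dyadic scales. It has to be located only down to the scale at which its remaining height is twice the error.

\begin{proposition}\label{up3}
If $q=\infty$ and $s=d/p$, then $\limsup_k e_k(\K)/\epsilon_k(U)\le1$.
\end{proposition}

\begin{proof}
Put
\[
\varepsilon=\tfrac12c_0(\omega J\ln2)^{1/p'}n^{-1/p},\qquad
\mathsf b=\max_{0\le x\le1}x^{p-1}(1-x)=\frac{(p-1)^{p-1}}{p^p}.
\]
We describe the near field by $(\mathsf b\HH(U)+o(1))ndJ$ bits with error $(1+6\delta)\varepsilon$, where $\delta>0$ is arbitrary. In view of \eqref{J} this gives the constant in \eqref{eps2}. The terms with $j\le0$ add up to $O(n^{-1/p})=o(\varepsilon)$ and are dropped.

\step1 \emph{Heavy cubes.} Let $A=J^{(p-1)/4}$. A cube $P\in\D_j$, $1\le j\le J$, is \emph{heavy} if $\mu(5P)>A/n$, and \emph{light} otherwise. Parents of heavy cubes are heavy, and there are $O(nJ/A)$ heavy cubes. We specify them by one bit for each of the $O(n)$ cubes of $\D_J$ near $U$, and $2^d$ bits for the children of each heavy cube.

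We describe the bumps $K_j*(g\chi_P)$ of the heavy cubes with accuracy $n^{-1/p}/J$. The total error is $O(n^{-1/p})$. By Lemma~\ref{bump} and \eqref{amp} the cost is at most
\[
C_mJ^{d/m}\sum_{P\text{ heavy}}(n\mu(5P))^{\frac d{mp}}\le C_mJ^{d/m}A^{\frac d{mp}-1}nJ=o(nJ),
\]
provided that $m$ is large.

\step2 \emph{The light part.} Let $f_j$ be the sum of the bumps of the light cubes in $\D_j$. Put $F_j=\sum_{j<i\le J}f_i$, so that we must describe $F_0$.

Given $x$, let $j^*$ be the largest $j$ such that $x\in3P$ for a light $P\in\D_j$; if there is none, all $f_j(x)$ vanish. The values $f_j(x)$ involve $g$ only on $B(x,\rho_{j^*})$, which has measure $\mu$ at most $A/n$. H\"older's inequality on an annulus therefore gives
\begin{equation}\label{ann}
\sum_{i=j'}^{j}|f_i(x)|\le c_0\big(\omega(j-j'+2)\ln2\big)^{1/p'}\min\{A/n,\ \mu(B(x,\rho_j))\}^{1/p}.
\end{equation}
In particular, any $\lceil\sqrt J\rceil$ consecutive terms contribute $o(\varepsilon)$, and $|F_j|\le CA^{1/p}\varepsilon$. Moreover $|\nabla f_i|\le C\rho_i^{-1}(A/n)^{1/p}$. So $F_j$ has oscillation $o(\varepsilon)$ on each cube of $\D_j$.

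We call \emph{nodes} the cubes $P\in\D_j$ with $j=J,\,J-\lceil\sqrt J\rceil,\,J-2\lceil\sqrt J\rceil,\dots\ge0$ which lie in a cube of $\D_J$ meeting $\Omega$. The \emph{value} of such a node is the value of $F_j$ at its centre. A node $P\in\D_j$ is \emph{big} if $n\mu(3P)(j/J)^{p-1}>1$, and \emph{active} if $n\mu(3P)>\delta^p$. Ancestors of active nodes are active, and there are $O(n\sqrt J)$ active nodes. For $x\in P$, \eqref{ann} gives
\begin{equation}\label{rest}
\sum_{i=1}^j|f_i(x)|\le
\begin{cases}
2\varepsilon+o(\varepsilon)&\text{if $P$ is not big},\\
2\delta\varepsilon+o(\varepsilon)&\text{if $P$ is not active}.
\end{cases}
\end{equation}

\step3 \emph{Locating the big nodes.} Go through the big nodes from the smallest to the largest, and select $P$ if $3P$ is disjoint from $3P'$ for all $P'$ selected before. At most $\HH(U)n$ nodes are selected. Their ancestors in $\D_J$, with multiplicities, cost $O(n)$ bits, and their sizes cost $O(n\log J)$ bits. The position of a selected $P\in\D_{j(P)}$ inside its ancestor costs $d(J-j(P))$ bits. Since the selected nodes are big,
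\[
\sum_Pd(J-j(P))\le ndJ\sum_P\mu(3P)\Big(\frac{j(P)}J\Big)^{p-1}\Big(1-\frac{j(P)}J\Big)\le\mathsf b\,\HH(U)\,ndJ .
\]

Let $\T$ consist of all nodes in $\D_J$, and of all nodes $P$ with $P\subset5\widehat P$ for some node $\widehat P$ of the same size which contains a selected node. The set $\T$ is determined by the selected nodes and has $O(n\sqrt J)$ elements. It contains all big nodes and is closed under passing to ancestors.

\step4 \emph{Labels.} Let $\Gamma$ be a $\delta\varepsilon$-net of the disc of radius $CA^{1/p}\varepsilon$, so that $\log\#\Gamma=O(\log J)$. Let $\mathcal A$ be the union of $\T$ and the set of active nodes. By Lemma~\ref{hash}, $O(n\sqrt J\log J)=o(nJ)$ bits specify a labelling of all nodes which is within $\delta\varepsilon$ of the true value on $\mathcal A$.

For $x\in\Omega$ let $P^0\supset P^1\supset\cdots$ be the nodes containing $x$, and let $P^a$ be the last one in $\T$. Take the largest $a'\ge a$ such that the closed discs of radius $(1+2\delta)\varepsilon$ around the labels of $P^a,\dots,P^{a'}$ have a common point. Let $y(x)$ be such a point, chosen by a fixed rule. The step function $y$ depends only on $\T$ and the labelling.

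Let $P^b$, $b\ge a$, be the last node of the chain in $\mathcal A$, and let $P^a\in\D_{j_a}$, $P^b\in\D_{j_b}$. The successor of $P^a$, if it exists, is not big. By \eqref{rest}, and since one block of scales contributes $o(\varepsilon)$, the polygon through $F_{j_a}(x),F_{j_a-1}(x),\dots,F_0(x)$ has length at most $2\varepsilon+o(\varepsilon)$. It thus lies within $\varepsilon+o(\varepsilon)$ of its midpoint. The labels of $P^a,\dots,P^b$ are within $\delta\varepsilon+o(\varepsilon)$ of vertices of this polygon. Hence $a'\ge b$ for large $n$, and $y(x)$ is within $(1+2\delta)\varepsilon$ of the label of $P^b$.

Finally, the successor of $P^b$, if it exists, is not active. So \eqref{rest} gives $|F_0(x)-F_{j_b}(x)|\le2\delta\varepsilon+o(\varepsilon)$. Altogether $|F_0(x)-y(x)|\le(1+5\delta)\varepsilon+o(\varepsilon)$.
\end{proof}

\subsection{Estimates from below}

We first show that many peaks can be placed without increasing the Morrey norm.

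\begin{lemma}\label{place}
Let $\tau$ be continuous and positive on $\overline\Omega$. Let $0\le w\in C_c(\Omega)$ satisfy $\int_{B(x,\rho)}w\le(1-\eta)\rho^\lambda$ for some $\eta>0$ and all balls. If $c_1$ is small, there are sets $Z_n\subset8\ell\mathbb Z^d\cap\operatorname{supp}w$ with $\#Z_n/n\to\int w/\tau$ and the following property for large $n$. Whenever the functions $h_z$, $z\in Z_n$, vanish outside $B(z,2\ell)$ and satisfy
\[
\|h_z\|_\M\le1,\qquad\|h_z\|_p^p\le\tau(z)/n,
\]
then $\|\sum_zh_z\|_\M\le1$.
\end{lemma}

\begin{proof}
Let $(8c_1)^d\max(w/\tau)\le1$. Select the lattice points $z$ independently, with probabilities $(8c_1)^dw(z)/\tau(z)$. By the law of large numbers we can fix $Z_n$ such that $n^{-1}\sum_z\delta_z\to(w/\tau)\,dx$ weakly.

A ball of radius $\rho\le\ell$ meets at most one of the balls $B(z,2\ell)$. A ball of radius $\rho\ge\ell$ meets at most $C(\rho/\ell)^d$ of them. It thus carries energy at most $C'\rho^d$, with $C'$ independent of $n$. This is at most $\rho^\lambda$ for $\rho\le\rho_*$, if $\rho_*$ is small. For $\rho\ge\rho_*$ the energy is at most $\int_{B(x,\rho)}w+o(1)\le\rho^\lambda$. Here we use that weak convergence to an absolutely continuous measure is uniform on balls.
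\end{proof}

\begin{proposition}\label{low}
If $K=G$, then $\liminf_k e_k(\K)/\epsilon_k(\Omega)\ge1$.
\end{proposition}

\begin{proof}
\step1 \emph{Configurations.} Let $q<\infty$. In \eqref{V} choose an almost optimal pair such that $\mu$ has compact support in $\Omega$ and $\Theta>0$ on $\overline\Omega$. The function $\Theta$ is lower semicontinuous. So we may replace it by a positive continuous minorant $\tau^{-\sigma}$, and then replace $\mu$ by $(1-\eta)$ times a mollification. This gives $w$ and $\tau$ as in Lemma~\ref{place}, with $V'=\int w/\tau$ as close to $V(\Omega)$ as we wish, and with
\[
\|f\|_*:=\|\tau^{-\beta}f\|_{L_q(\Omega)}\le\|f\mid Y\| .
\]
If $q=\infty$, we argue in the same way with $\tau=1$. Put $N=\#Z_n\simeq V'n$.

Below we choose $\varrho=o(\ell)$ and bounded profiles $\phi_z\ge0$ which vanish outside $B(0,\varrho/3)$ and satisfy $\|\phi_z\|_\M\le1$, $\|\phi_z\|_p^p\le\tau(z)/n$. Let $X\subset B(0,\ell)$ be $\varrho$-separated, with $\#X\ge c(\ell/\varrho)^d$. A \emph{configuration} is a choice of points $x_z\in z+X$, $z\in Z_n$. By Lemma~\ref{place}, the function $g=\sum_z\phi_z(\cdot-x_z)$ has $\|g\|_\M\le1$. Its near field is
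\[
\sum_z\psi_z(\cdot-x_z),\qquad\psi_z=\sum_{j\le J}K_j*\phi_z ,
\]
and the terms are supported in the disjoint balls $B(z,3\ell)\subset\Omega$. We have $0\le\psi_z\le I*\phi_z$ everywhere, and $\psi_z\ge(1-o(1))I*\phi_z$ on $B(0,\varrho)$. By Lemma~\ref{far} it suffices to bound the covering numbers of these $(\#X)^N$ near fields from below.

\step2 Let $q<\infty$ and $0<\delta<\frac14$. By monotone convergence there is a bounded $\phi\ge0$, vanishing outside some ball $B(0,R)$, with
\[
\|\phi\|_p,\ \|\phi\|_\M\le1,\qquad\|I*\phi\|_{L_q(B(0,R))}>(1-\delta)S .
\]
Take $\phi_z=\phi_{[t]}$ with $t^\lambda=\tau(z)/n$, and $\varrho=3R(\max\tau/n)^{1/\lambda}$. Then $\log_2\#X\ge dJ-O(1)$. We call the disjoint balls $B(z+x,\varrho/3)$, $z\in Z_n$, $x\in X$, \emph{cores}. For large $n$ each term of a near field has norm $\|\cdot\|_*$ at most $2Sn^{-\beta}$. Its restriction to its own core has norm at least $a=(1-2\delta)Sn^{-\beta}$.

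Consider a ball for $\|\cdot\|_*$ with centre $y$ and radius $(N/\sigma)^{1/q}(1-\delta)a$. If it contains a near field, then $\|y\|_*^q\le CNa^q$. So the norm of $y$ exceeds $\delta a$ on at most $C\delta^{-q}N$ cores, which we call marked. A configuration whose near field lies in the ball uses at most $N/\sigma$ unmarked cores, because each of them adds at least $(1-\delta)^qa^q$ to the $q$-th power of the distance. Hence the ball contains at most $2^{O(N)}(\#X)^{N/\sigma}$ near fields.

A description with error $(N/\sigma)^{1/q}(1-\delta)a$ therefore requires $(1-\frac1\sigma-o(1))NdJ$ bits. Since $\sigma^{-1/q}(1-\frac1\sigma)^\alpha=\vartheta$, the assertion follows from \eqref{J} as $\delta\to0$ and $V'\to V(\Omega)$.

\step3 Let $q=\infty$ and $s<d/p$. Truncating the extremal function of Lemma~\ref{S}, we get a bounded radial $\phi$ with compact support and $I*\phi(0)>S-\delta$. Choose $R$ such that $\phi$ vanishes outside $B(0,R/3)$ and $I*\phi\le\delta$ outside $B(0,R)$. Take $\phi_z=\phi_{[r]}$ and $\varrho=Rr$.

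If two configurations differ at $z$, their near fields are continuous and differ at $x_z$ by at least $(S-3\delta)n^{-\beta}$. So any error below half this amount requires $(1-o(1))NdJ$ bits. This is the assertion.

\step4 Let $q=\infty$ and $s=d/p$. Put $L=(J/p')\ln2$ and $\varrho=3re^L$, and take
\[
\phi_z(y)=(n\omega L)^{-1/p}|y|^{-d/p}\quad\text{for }r<|y|<re^L,\qquad\phi_z(y)=0\quad\text{otherwise}.
\]
The energy of $\phi_z$ is $1/n=r^\lambda$, and a ball of radius $\rho<r$ carries at most $n^{-1}(\rho/r)^d\le\rho^\lambda$ of it. So $\|\phi_z\|_\M\le1$. We have $I*\phi_z(0)=c_0(\omega L)^{1/p'}n^{-1/p}$, while $I*\phi_z\le Cn^{-1/p}$ outside $B(0,\varrho)$. Moreover $\log_2\#X\ge dJ/p-O(1)$.

As in Step 3, an error $(\frac12-\delta)c_0(\omega L)^{1/p'}n^{-1/p}$ requires $(1-o(1))NdJ/p$ bits. Since $p^{-1/p}(p')^{-1/p'}=\mathsf b^{1/p}$, this matches the bound in the proof of Proposition~\ref{up3}.
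\end{proof}

\section{Entropy numbers of compact embeddings on bounded domains}\label{main}

We first remove the smoothness of the target space. Write $\K(A)$ for the set $\K$ formed with $K=G$ on an open set $A$. Let $\mathcal B\subset H^{s_2}_{v,q}(\Omega)$ consist of the restrictions of the unit ball of $H^{s_1}_{u,p}(\R^d)$. It lies between the open and the closed unit ball of $H^{s_1}_{u,p}(\Omega)$, so $e_k(\mathcal B)=e_k(\id)$. For the target $L_\infty(\Omega)$ we simply have $\mathcal B=\K(\Omega)$.

\begin{lemma}\label{lift}
Let $q<\infty$, $\Omega'\Subset\Omega\Subset\Omega''$, $0<\delta<1$ and $\theta>0$. Then, as $\varepsilon\to0$,
\begin{align*}
\log N(\mathcal B,\varepsilon)&\le\log N\big(\K(\Omega''),(1-\delta)\varepsilon\big)+O(\varepsilon^{-\theta}),\\
\log N\big(\K(\Omega'),(1+2\delta)\varepsilon\big)&\le\log N(\mathcal B,\varepsilon)+O(\varepsilon^{-\theta}).
\end{align*}
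\end{lemma}

\begin{proof}
Call a family of functions negligible if it is bounded in every $C^m$ on a fixed neighbourhood of the closure of the set in question. Applying \eqref{BS} to the derivatives, we see that such a family has $\log N=O(\varepsilon^{-\theta})$ in each of our spaces.

The elements of $\mathcal B$ are $f=(\Lambda^{-s_2}F)|_\Omega$, where $F=G*g$ and $\|g\|_\M\le1$. These $F$ are uniformly bounded in $L_1$ on unit balls. So the functions $\Lambda^{-s_2}(F\chi_{\R^d\setminus\Omega''})$ are negligible on $\Omega$. The map $F\mapsto\Lambda^{-s_2}(F\chi_{\Omega''})|_\Omega$ is a contraction from $\M_{v,q}(\Omega'')$ to $H^{s_2}_{v,q}(\Omega)$. This proves the first inequality.

Let $\chi\in C^\infty_0(\Omega)$ equal $1$ near $\overline{\Omega'}$. Suppose that $f$ is within $\varepsilon$ of a centre $y$. Then $f-y=(\Lambda^{-s_2}h)|_\Omega$ for some $h$ with $\|h\mid\M_{v,q}\|\le(1+\delta)\varepsilon$. On $\Omega'$ we have
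\[
F=\Lambda^{s_2}(\chi y)+h+\Lambda^{s_2}\big((1-\chi)\Lambda^{-s_2}(F-h)\big).
\]
The first term depends only on $y$. The last term ranges over a negligible family, because $1-\chi$ vanishes near $\overline{\Omega'}$. This proves the second inequality.
\end{proof}

\begin{theorem}\label{thm}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $\id$ be the embedding \eqref{id}, with parameters satisfying \eqref{range}.
\begin{itemize}
\item[{\upshape\bfseries(i)}] If $(s,q)\ne(d/p,\infty)$, then
\[
\lim_{k\to\infty}\Big(\frac k{\log_2k}\Big)^\alpha e_k(\id)=\vartheta\,S\,V(\Omega)^\beta\Big(\frac p{u-p}\Big)^\alpha .
\]
\item[{\upshape\bfseries(ii)}] If $s=d/p$ and $q=\infty$, then
\[
\lim_{k\to\infty}\frac{k^{1/p}}{\ln k}\,e_k(\id)=\frac{c_0}{2(u-p)}\Big(\frac{(p-1)\omega}d\Big)^{1/p'}\Big(\frac{\HH(\Omega)}{\ln2}\Big)^{1/p}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Use Lemma~\ref{lift} with $\theta<1/\alpha$. Propositions~\ref{up1}--\ref{up3} give $\limsup e_k(\id)/\epsilon_k(U)\le1$ for all $U\Supset\Omega$. Proposition~\ref{low} gives $\liminf e_k(\id)/\epsilon_k(\Omega')\ge1$ for all $\Omega'\Subset\Omega$. Now apply Lemma~\ref{content}.
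\end{proof}

\begin{remark}
In the limiting case $\frac sd=\frac1p-\frac1q$, $q<\infty$, one has $\alpha=s/d$, and $S$ is the sharp Hardy--Littlewood--Sobolev constant. It is known explicitly if $p=2$, $q=2$ or $q=p'$, see \cite{Lieb}. For instance, if $B$ is the unit ball of $\R^3$ and $u>2$, then $S=3^{-1/2}(2/\pi)^{2/3}$ and
\[
e_k\big(H^1_{u,2}(B)\hookrightarrow L_6(B)\big)\simeq\frac2{3\pi^{2/3}}\Big(\frac2{u-2}\,\frac{\log_2k}k\Big)^{1/3}.
\]
\end{remark}

\begin{corollary}
Let $\lambda\le d-1$ and $0<R_0<R$. Then the entropy numbers of \eqref{id} on the shell $R_0<|x|<R$ and on the ball $|x|<R$ are asymptotically equal.
\end{corollary}

\begin{proof}
Distribute the mass $t^\lambda$ uniformly on the sphere $|x|=t$, where $R_0<t<R$. A ball of radius $\rho<t$ receives at most $t^\lambda(\rho/t)^{d-1}\le\rho^\lambda$. Take $\Theta=R^{-\nu}\chi_{B(0,R)}$ and let $t\to R$. By Lemma~\ref{content}, $V$ has the same value on both domains.
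\end{proof}

We finally turn to Morrey's original classes. Let $1<p\le d$, $0<\gamma<1$ and $\lambda=d-p+p\gamma$, and put
\[
\mathcal G=\Big\{f\in\mathring W^1_p(\Omega):\ \int_{B(x,\rho)}|\nabla f|^p\le\rho^\lambda\text{ for all }x,\rho\Big\}\subset L_\infty(\Omega),
\]
where $f$ is extended by zero.

\begin{theorem}
Let $\Omega$ be a bounded Lipschitz domain, and let $\varepsilon\to0$.
\begin{itemize}
\item[{\upshape\bfseries(i)}] If $p<d$, then
\[
\ln N(\mathcal G,\varepsilon)\simeq\frac{p(1-\gamma)}\gamma\,\HH(\Omega)\Big(\frac S{2\varepsilon}\Big)^{\lambda/\gamma}\ln\frac1\varepsilon ,
\]
where $S$ is given by \eqref{Sinf} with $c_0=1/\omega$ and $\beta=\gamma/\lambda$.
\item[{\upshape\bfseries(ii)}] If $p=d$, then
\[
\ln N(\mathcal G,\varepsilon)\simeq\frac{\HH(\Omega)}\omega\Big(\frac{d-1}d\Big)^{d-1}\Big(\frac{1-\gamma}{2\gamma}\,\frac{\ln(1/\varepsilon)}\varepsilon\Big)^d .
\]
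\end{itemize}
\end{theorem}

\begin{proof}
Take $s=1$, $u=d/(1-\gamma)$, $q=\infty$ and $c_0=1/\omega$. On $\Omega$ we have $f=K*\nabla f$, where $K(x)$ is $x/(\omega|x|^d)$ times a smooth cut-off equal to $1$ for $|x|\le\operatorname{diam}\Omega$. So Propositions~\ref{up2} and~\ref{up3} apply.

For the lower bound, note that the profiles in Steps 3 and 4 of the proof of Proposition~\ref{low} are radial. Replace $\psi_z$ there by $\psi_z(x)=\int_{|x|}^\infty\phi_z(t)\,dt$. This function vanishes outside $B(0,\varrho/3)$, and it satisfies $|\nabla\psi_z|=\phi_z$ and $\psi_z(0)=I*\phi_z(0)$. By Lemma~\ref{place} the sums $\sum_z\psi_z(\cdot-x_z)$ belong to $\mathcal G$, and they are separated as before.

Together with Lemma~\ref{content} this gives $e_k(\mathcal G)\simeq\epsilon_k(\Omega)$. Solving for $k$ yields both formulas.
\end{proof}

\begin{remark}
An exact constant depends on the norms, and we have fixed the Bessel potential norms and the gradient norm. We do not treat $p\le1$, where the maximal inequality in \eqref{W} fails. Nor do we treat the other spaces $\mathcal E^s_{u,p,r}$ and $\mathcal N^s_{u,p,r}$, whose usual quasi-norms depend on a resolution of unity.
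\end{remark}

\end{document}
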